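# Short proofs of the equidistribution theorems for iterated Hecke correspondences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herrero, Menares and Rivera-Letelier proved that the iterates of a Hecke correspondence equidistribute exponentially fast over $\mathbb C$, and they determined the limits over $\mathbb C_p$. We give short proofs of both theorems at full strength. Over $\mathbb C$, a Riemann sum replaces the theory of the continuous spectrum. Over $\mathbb C_p$, one counting lemma replaces the theory of canonical subgroups, and a finite Markov chain replaces $p$-adic Linnik equidistribution. Their central limit theorem and their theorem on random walks also follow from finite Markov chains.

## 1. Introduction

### 1.1 The theorems

Let $Y(\mathbb K)$ be the set of isomorphism classes of elliptic curves over $\mathbb K=\mathbb C$ or $\mathbb C_p$. Write $\tau(N)$ and $\sigma(N)$ for the number and the sum of the divisors of $N$. The Hecke operators are
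$$T_Nf(E)=\sum_C f(E/C),$$
where $C$ runs over the $\sigma(N)$ subgroups of $E$ of order $N$. They satisfy
$$T_mT_N=\sum_{d\mid(m,N)}d\,T_{mN/d^2}.\tag{1}$$

Fix an integer $\ell\ge2$ and put
$$P=\frac{T_\ell}{\sigma(\ell)},\qquad \varrho(N)=\frac{\sqrt N\,\tau(N)}{\sigma(N)},$$
$$\rho_\theta=\frac{\sqrt\ell}{\sigma(\ell)}\sum_{ad=\ell}\Big(\frac da\Big)^{\theta}=\frac{\sqrt\ell}{\sigma(\ell)}\sum_{ad=\ell}\cosh\Big(\theta\log\frac da\Big).$$
The last expression shows that $\rho_\theta$ increases strictly from $\rho_0=\varrho(\ell)$ to $\rho_{1/2}=1$.

On $Y(\mathbb C)=\mathrm{SL}_2(\mathbb Z)\backslash\mathbb H$, integrals and $L^2$-norms refer to the probability measure $\frac3\pi y^{-2}dx\,dy$. Let $\Delta$ be the hyperbolic Laplacian. Let $\|P\|_0$ be the norm of $P$ on the space $L^2_0$ of functions of mean zero.

**Theorem A.** *We have*
$$\varrho(\ell)\le\|P\|_0\le\rho_{7/64}<\min\{1,\ \varrho(\ell)\ell^{7/64}\}.$$
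*For each compact $K\subset Y(\mathbb C)$ there is a constant $c_K$ with the following property. If $f$ is smooth and $f,\Delta f\in L^2$ (for instance, if both are bounded), then for all $n\ge0$*
$$\sup_K\Big|P^nf-\int f\Big|\le c_K\,(\|f\|+\|\Delta f\|)\,\|P\|_0^n.$$

Identify $Y(\mathbb C_p)$ with $\mathbb C_p$ by the $j$-invariant. A curve $E$ with supersingular reduction determines a subgroup $\mathrm{Nr}_E\subset\mathbb Z_p^\times$. Each coset $\mathfrak N$ of this subgroup determines a probability measure $\mu^E_{\mathfrak N}$. The definitions are recalled in §4.1. Let $\Omega_{\mathfrak N}$ be the closure of the partial Hecke orbit $\{E/C:\#C\in\mathfrak N\}$.

**Theorem B.** *(i) Let $\mathcal U$ be a neighbourhood of the Gauss point in the Berkovich affine line over $\mathbb C_p$. There is a constant $c$, depending only on $p$ and $\mathcal U$, such that for all $E$ and all $n\geq 0$*
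$$P^n\mathbf 1_{\mathbb C_p\smallsetminus\mathcal U}(E)\le c\cdot\begin{cases}\sqrt{\log|j(E)|}\ \varrho(\ell)^n&\text{if $E$ has bad reduction},\\ \varrho(\ell)^n&\text{if $E$ has ordinary reduction},\\ \varrho(|\ell|_p^{-1})^n&\text{if $E$ has supersingular reduction}.\end{cases}$$

*(ii) Suppose that $E$ has supersingular reduction and $p\nmid\ell$. For every continuous $f:Y(\mathbb C_p)\to\mathbb R$,*
$$P^{2n}f\to\int f\,d\mu^E_{\mathrm{Nr}_E}\qquad\text{and}\qquad P^{2n+1}f\to\int f\,d\mu^E_{\ell\,\mathrm{Nr}_E}$$
*uniformly on $\Omega_{\mathrm{Nr}_E}$.*

These contain Theorems A and B of [HMR], the two main results of that paper. Its Theorems C and D are stated and proved in §5.

### 1.2 Previous proofs

Over $\mathbb C$, Clozel and Otal [CO] proved that the iterates equidistribute. Theorem A is proved in [HMR], with upper bounds $\varrho(\ell)\ell^{7/64}$ and $\|P\|_0<1$, by the method of Clozel and Ullmo [CU]. That proof uses the Kim–Sarnak bound, the full spectral decomposition with Eisenstein series, and pointwise convergence of spectral expansions. A separate argument in the Hecke algebra gives $\|P\|_0<1$.

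The proof of Theorem B(i) in [HMR] combines an expansion of $T_{q^m}^n$ with estimates from [HMR1]. Those estimates rest on the canonical branch of $T_p$ in the ordinary case, and on the Katz–Lubin theory of canonical subgroups in the supersingular case. Townsend [T] has since obtained related counts using Serre–Tate coordinates and the period map.

Theorem B(ii) is deduced in [HMR] from the equidistribution theorem for Hecke orbits in [HMR2]. That theorem rests on a $p$-adic Linnik theorem, proved with bounds for Fourier coefficients of cusp forms.

I know of no other proofs of Theorems A and B.

### 1.3 What is new

The contribution is the proofs.

* **Theorem A** is proved without the continuation of Eisenstein series, their Plancherel theorem, or pointwise spectral expansions. The strict inequality needs no separate argument.
* **Theorem B(i)** is reduced to Lemma 2, which treats ordinary and supersingular reduction together, for all $p$ and all degrees. The resulting constant is uniform over the whole good reduction locus, which improves [HMR, Theorem 4.1].
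* **Theorem B(ii)** is reduced to the convergence theorem for finite Markov chains. No modular forms are used.

We use no lemma of [HMR], and no counting or equidistribution result from [HMR1] or [HMR2]. Apart from foundational facts, stated where they are needed, there are two arithmetic inputs. One is the classical strong approximation theorem. The other is the Kim–Sarnak bound, which [HMR] also quotes. It cannot be avoided, because Theorem A implies it (see §2.2).

Several ideas are borrowed.

* The estimate in Lemma 1 is a classical one for closed horocycles; see [Z]. Passing from growth of matrix coefficients to an operator norm is in the spirit of [CHH].
* The use of Tate curves and of isogeny counts in characteristic $p$ follows Richard and [HMR1]. Lemma 2 is inspired by Drinfeld's rigidity argument in [K].
* Strong approximation is a standard way to prove that isogeny graphs are connected; see [LM], and compare [GK]. Finite graphs like those of §4 appear in [PW], where optimal mixing is proved using Jacquet–Langlands and Deligne's bound.

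## 2. Proof of Theorem A

On the upper half-plane,
$$T_\ell f(z)=\sum_{ad=\ell}\ \sum_{b\bmod d}f\Big(\frac{az+b}d\Big).$$
The operator $P$ is bounded and self-adjoint on $L^2$, fixes the constants, and commutes with $\Delta$.

Write $f_0(y)=\int_0^1f(x+iy)\,dx$. Then $(T_\ell f)_0(y)=\sum_{ad=\ell}d\,f_0(ay/d)$. Hence
$$|f_0(y)|\le c\,y^{1/2-\theta}\ \text{ for all }y\quad\Longrightarrow\quad|(Pf)_0(y)|\le c\,\rho_\theta\,y^{1/2-\theta}\ \text{ for all }y.\tag{2}$$

The cuspidal space $\mathcal C=\{g\in L^2_0:g_0=0\}$ is $P$-stable, and so is its orthogonal complement in $L^2_0$. We bound $P$ on these two spaces in §2.2 and §2.3.

### 2.1 The lower bound

Let $R>\ell^2$. On the standard fundamental domain, put $g=\sqrt y$ for $1<y<R$ and $g=0$ elsewhere. Then $\|g\|^2=\frac3\pi\log R$ and $0\le\int g\le\frac6\pi$. We have $Pg\ge0$ everywhere, and $Pg=\varrho(\ell)g$ for $\ell<y<R/\ell$. Therefore
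$$\varrho(\ell)\,\tfrac3\pi\log(R/\ell^2)\le\langle Pg,g\rangle\le\|P\|_0\,\|g\|^2+\Big(\int g\Big)^2.$$
Divide by $\log R$ and let $R\to\infty$. This gives $\varrho(\ell)\le\|P\|_0$.

### 2.2 The cuspidal space

The space $\mathcal C$ has an orthonormal basis of Maass forms that are eigenfunctions of all the $T_N$ [I, Chapter 4 and §8.5]. For such a form and a prime $q$, write the eigenvalue of $T_q$ as $\sqrt q\,(\alpha+\alpha^{-1})$. The Kim–Sarnak theorem [KS, Proposition 2] says that
$$q^{-7/64}\le|\alpha|\le q^{7/64}.$$

By (1), the eigenvalue of $T_{q^k}$ is $q^{k/2}\sum_{i=0}^k\alpha^{k-2i}$. Its modulus is at most
$$q^{k/2}\sum_{i=0}^k\cosh\big((k-2i)\log|\alpha|\big)\le q^{k/2}\sum_{i=0}^kq^{\frac7{64}(k-2i)}.$$
Multiplying over the prime factors of $\ell$ shows that $P$ has norm at most $\rho_{7/64}$ on $\mathcal C$. Moreover $\rho_{7/64}<\rho_{1/2}=1$, and comparing terms gives $\rho_{7/64}<\varrho(\ell)\ell^{7/64}$.

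Conversely, the bound $\|P\|_0\le\varrho(\ell)\ell^{7/64}$ for $\ell=q^k$ gives $|\sum_i\alpha^{k-2i}|\le(k+1)q^{7k/64}$. Taking $k$-th roots and letting $k\to\infty$ recovers the Kim–Sarnak bound, as claimed in §1.3.

### 2.3 The complement of the cuspidal space

For $\psi\in C_c^\infty(0,\infty)$, consider the locally finite sum
$$E_\psi(z)=\frac12\sum_{\gcd(c,d)=1}\psi\Big(\frac y{|cz+d|^2}\Big).$$
It is a compactly supported function on $Y(\mathbb C)$. Unfolding gives
$$\langle g,E_\psi\rangle=\frac3\pi\int_0^\infty g_0(y)\,\overline{\psi(y)}\,\frac{dy}{y^2}\qquad(g\in L^2).\tag{3}$$
So the functions $f=E_\psi-\int E_\psi$ form a dense subspace of the orthogonal complement of $\mathcal C$ in $L^2_0$.

**Lemma 1.** *For such an $f$ and $0<\theta<\frac12$, we have $f_0(y)=O(y^{1/2-\theta})$ on $(0,\infty)$.*

*Proof.* Put $\Psi(u)=\int_{\mathbb R}\psi\big(1/(t^2+u^2)\big)\,dt$. This function is smooth and has bounded support. Comparing a Riemann sum with its integral gives, for all $\delta>0$,
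$$\delta\sum_{m\ge1}\Psi(m\delta)=\int_0^\infty\Psi+O(\min(\delta,1))=\int_0^\infty\Psi+O(\delta^{1-2\theta}).$$

Let $\varphi$ and $\mu$ be the Euler and Möbius functions. Group the terms of $E_\psi$ by $c\ge1$ and $d\bmod c$, and substitute $t=(cx+d)/\sqrt y$. Using $\varphi(c)/c=\sum_{k\mid c}\mu(k)/k$, we get
$$(E_\psi)_0(y)-\psi(y)=\sqrt y\sum_{c\ge1}\frac{\varphi(c)}c\Psi(c\sqrt y)=\sum_{k\ge1}\frac{\mu(k)}{k^2}\cdot k\sqrt y\sum_{m\ge1}\Psi(mk\sqrt y).$$
Take $\delta=k\sqrt y$. Since $\sum k^{-1-2\theta}$ converges, the right side is $\frac6{\pi^2}\int_0^\infty\Psi+O(y^{1/2-\theta})$. By polar coordinates and (3),
$$\frac6{\pi^2}\int_0^\infty\Psi=\frac6\pi\int_0^\infty\psi(r^{-2})\,r\,dr=\frac3\pi\int_0^\infty\psi(y)\frac{dy}{y^2}=\int E_\psi .$$
Finally, $\psi(y)=O(y^{1/2-\theta})$. ∎

By Lemma 1, (2) and (3),
$$\|P^nf\|^2=\langle P^{2n}f,E_\psi\rangle=O(\rho_\theta^{2n}).$$
Self-adjointness gives $\|P^nf\|^2\le\|P^{n-1}f\|\,\|P^{n+1}f\|$. Hence, for $f\neq0$,
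$$\big(\|Pf\|/\|f\|\big)^n\le\|P^nf\|/\|f\|=O(\rho_\theta^n).$$
Let $n\to\infty$ and then $\theta\to0$. We obtain $\|Pf\|\le\varrho(\ell)\|f\|$. Together with §2.2, this proves $\|P\|_0\le\rho_{7/64}$.

### 2.4 The pointwise bound

We use the standard local estimate
$$\sup_K|u|\le c_K(\|u\|+\|\Delta u\|)\qquad(u\text{ smooth}).\tag{4}$$
To see it, lift $K$ to a compact subset of $\mathbb H$. Let $G$ be $\frac1{2\pi}\log|z|$ times a smooth cutoff that has small support and equals $1$ near $0$. Then $(\partial_x^2+\partial_y^2)G=\delta_0-r$ with $r\in C_c^\infty$. So $u=G*(y^{-2}\Delta u)+r*u$ on the lift of $K$. Both $G$ and $r$ are square integrable, and Cauchy–Schwarz gives (4).

Now let $f$ be as in the theorem. We may assume $\int f=0$. Since $\|P\|_0<1$, we have $P^nf\to0$ in $L^2$, so $\Delta P^nf\to0$ as distributions. But $\Delta P^nf=P^n\Delta f$ tends to the constant $\int\Delta f$ in $L^2$. Hence $\Delta f\in L^2_0$. Applying (4) to $u=P^nf$ finishes the proof of Theorem A. ∎

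## 3. Proof of Theorem B(i)

The Berkovich topology is generated by the functions $|j-j_0|$, for $j_0\in\mathbb C_p$. At the Gauss point they take the values $\max(1,|j_0|)$. So $\mathbb C_p\smallsetminus\mathcal U$ is covered by one set $\{|j|\ge R\}$ with $R>1$ and finitely many discs
$$D=\{|j-j_0|\le r\},\qquad |j_0|\le1,\quad |p|\le r<1.$$
Isogenies preserve good and bad reduction. Thus only the first set matters if $E$ has bad reduction, and only the discs matter otherwise.

### 3.1 Bad reduction

Put $h=\log\max(1,|j|)$. A curve with bad reduction is a Tate curve $\mathbb C_p^\times/q^{\mathbb Z}$, and there $h=-\log|q|$. Its quotients by subgroups of order $N$ are the Tate curves with parameter $q'$, where $N=ad$ and $q'$ runs over the $d$ solutions of $q'^d=q^a$. Hence
$$T_N\sqrt h=\sum_{ad=N}d\sqrt{a/d}\,\sqrt h=\sqrt N\,\tau(N)\sqrt h.\tag{5}$$
Since $\mathbf 1_{|j|\ge R}\le\sqrt{h/\log R}$, we get $P^n\mathbf 1_{|j|\ge R}\le\varrho(\ell)^n\sqrt{h/\log R}$, as required.

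### 3.2 The counting lemma

Let $\mathcal O$ be the valuation ring of $\mathbb C_p$. We need two basic facts.

* An isogeny between the generic fibres of two elliptic curves over $\mathcal O$ extends over $\mathcal O$. This is [FC, I.2.7], applied to a finitely generated normal subring of $\mathcal O$.
* Over any local ring, a homomorphism of elliptic curves is either zero or finite locally free [KM, Theorem 2.4.2]. So reduction to the residue field preserves degrees and is injective on homomorphisms. We call this *rigidity*.

Write $\operatorname{Hom}_N$ for the set of isogenies of degree $N$. Let $e'$ be the common reduction of the curves in $D$.

**Lemma 2.** *There is a constant $M=M(p,r)$ such that, for every $E$ with good reduction $e$ and every $N\ge1$,*
$$T_N\mathbf 1_D(E)\le M\cdot\#\operatorname{Hom}_N(e,e').$$

*Proof.* Put $\varepsilon=r^{1/12}$, and let $I$ be the ideal $\{z:|z|\le\varepsilon\}$ of $\mathcal O$.

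*Step 1: the curves in $D$ have smooth models over $\mathcal O$ that all coincide modulo $I$.* Use the following Weierstrass family $W_t$.

| | equation | $c_4$ | discriminant $\delta$ |
|---|---|---|---|
| $p\ne2$ | $y^2=x^3+tx^2+x$ | $16(t^2-3)$ | $16(t^2-4)$ |
| $p=2$ | $y^2+txy+y=x^3$ | $t(t^3-24)$ | $t^3-27$ |

For $j\in\mathcal O$, the polynomial $Q_j=c_4^3-j\delta$ has degree $6$ or $12$ and unit leading coefficient. So its roots $t$ lie in $\mathcal O$. At such a root $\delta(t)$ is a unit, because $c_4$ and $\delta$ have no common zero in $\overline{\mathbb F}_p$. Thus $W_t$ is a smooth model with invariant $j$.

Fix a root $t_0$ of $Q_{j_0}$. For $j\in D$ we have $|Q_j(t_0)|\le r$. Hence $Q_j$ has a root $t\equiv t_0\pmod I$.

*Step 2: there is $s=s(p,r)$ such that $p^s$ kills every torsion point of such a model that vanishes modulo $I$.* Such a point has a parameter $z\in I$ in the formal group. There $[m](z)\in mz+z^2\mathcal O[[z]]$ for each integer $m$. So $|[p](z)|\le\varepsilon|z|$ on $I$.

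If $|z|<|p|$, then $|[q](z)|=|q||z|$ for every prime $q$. So the subgroup $\{|z|<|p|\}$ is torsion-free. Any $s$ with $\varepsilon^s<|p|$ therefore works.

*Step 3: counting.* For each subgroup $C\subset E$ of order $N$ with $E/C\in D$, choose an isogeny $\phi_C$ with kernel $C$ onto a model from Step 1. It reduces to an element of $\operatorname{Hom}_N(e,e')$.

Suppose $\phi_C$ and $\phi_{C'}$ have the same reduction. Over the local ring $\mathcal O/I$ they have the same source and target, so they are equal there by rigidity. Hence the points of $\phi_{C'}(C)$ vanish modulo $I$. Step 2 gives $p^sC\subset C'$. By symmetry,
$$p^sC\subset C'\subset[p^s]^{-1}C.$$
The group $[p^s]^{-1}C/p^sC$ has order at most $p^{4s}$. So, given $C$, there are at most $M=2^{p^{4s}}$ possibilities for $C'$. ∎

### 3.3 Good reduction

Suppose $e$ is ordinary. Then $\operatorname{Hom}(e,e')$ is a lattice of rank at most $2$, with the positive definite integral form $\deg$. The points of degree $N$ lie on a circle of radius $\sqrt N$, at mutual distances at least $1$. So there are at most $2\pi\sqrt N$ of them. In this case put
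$$\chi(N)=\sqrt N\,\tau(N).$$

Suppose $e$ is supersingular, and write $N=p^km$ with $p\nmid m$. An isogeny of degree $N$ from $e$ is the $p^k$-Frobenius followed by a separable isogeny of degree $m$. There are $\sigma(m)$ possible kernels for the latter, and $\#\operatorname{Aut}(e')\le24$. So $\#\operatorname{Hom}_N(e,e')\le24\,\sigma(m)$. In this case put
$$\chi(N)=\sqrt{p^k}\,\tau(p^k)\,\sigma(m).$$

In both cases
$$\chi(m)\chi(N)=\sum_{d\mid(m,N)}d\,\chi(mN/d^2)\qquad\text{for all }m,N.\tag{6}$$
Indeed, applying (1) to the eigenfunctions $1$ and $\sqrt h$ proves this identity for $\sigma(N)$ and, by (5), for $\sqrt N\tau(N)$. For a multiplicative function, it can be checked one prime at a time.

We claim that
$$T_\ell^{\,n}T_N\mathbf 1_D(E)\le24M\,\chi(\ell)^n\chi(N)\qquad\text{for all }n\ge0,\ N\ge1.$$
The case $n=0$ follows from Lemma 2 and the counts above. For the inductive step, expand $T_\ell T_N$ by (1) and sum the resulting bounds by (6).

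Take $N=1$ and divide by $\sigma(\ell)^n$. The ratio $\chi(\ell)/\sigma(\ell)$ equals $\varrho(\ell)$ in the ordinary case and $\varrho(|\ell|_p^{-1})$ in the supersingular case. Summing over the finitely many discs proves Theorem B(i). ∎

## 4. Proof of Theorem B(ii)

From now on $p\nmid\ell$.

### 4.1 The objects in the statement

Let $e,e'$ run over representatives of the finitely many supersingular curves over $\overline{\mathbb F}_p$. Put $w_e=1/\#\operatorname{Aut}(e)$. We recall the following facts of Deuring and Eichler [V, Chapter 42].

* The ring $\operatorname{End}(e)$ is a maximal order in the quaternion algebra ramified exactly at $p$ and $\infty$. Its reduced norm is $\deg$.
* The lattice $\operatorname{Hom}(e,e')$ has rank $4$. For each prime $q$, the form $\deg$ takes every unit value on $\operatorname{Hom}(e,e')\otimes\mathbb Z_q$.
* $\sum_ew_e=(p-1)/24$.

Let $G(e,e')$ be the set of elements of unit degree in $\operatorname{Hom}(e,e')\otimes\mathbb Z_p$. These are the isomorphisms between the formal groups. For $u\in\mathbb Z_p^\times$, let $S_u(e,e')$ be the subset of elements of degree $u$. The compact group $S_1(e',e')$ acts simply transitively on it, so it has a unique invariant probability measure $m_u^{e,e'}$.

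The limit measures are defined through Lubin–Tate and Serre–Tate deformation theory; see [GH], or the summary in [HMR2, §2]. Let $\widehat D_e$ be the deformation space of the formal group of $e$. A continuous map $\Pi_e$ identifies $\operatorname{Aut}(e)\backslash\widehat D_e$ with the set of curves reducing to $e$. Changing the marking of the special fibre gives continuous maps $G(e,e')\times\widehat D_e\to\widehat D_{e'}$, compatible with composition.

If $\phi:e\to e'$ is an isogeny of degree prime to $p$, its kernel is étale. It therefore lifts to a unique subgroup $C$ of $\Pi_e(x)$, for any $x\in\widehat D_e$. The quotient map by $C$ is an isomorphism on formal groups, so
$$\Pi_{e'}(\phi x)=\Pi_e(x)/C.\tag{7}$$

Fix $E=\Pi_{e_0}(x)$. Let $A\subset G(e_0,e_0)$ be the group of reductions of automorphisms of the formal group of $E$. It contains $\mathbb Z_p^\times$ and fixes $x$. By definition, $\mathrm{Nr}_E=\deg A$. Put
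$$X=\bigsqcup_eG(e_0,e),\qquad\pi(g)=\Pi_e(gx),\qquad m_u=\frac{24}{p-1}\sum_ew_e\,m_u^{e_0,e}.$$
By definition, $\mu^E_{\mathfrak N}=\pi_*m_u$ for any $u\in\mathfrak N$.

The set $X_{\mathfrak N}=\{g\in X:\deg g\in\mathfrak N\}$ is compact and open in $\bigsqcup_e\operatorname{Hom}(e_0,e)\otimes\mathbb Z_p$. So the genuine isogenies in it are dense in it. By (7), $\pi$ maps these isogenies onto the partial Hecke orbit. Hence
$$\pi(X_{\mathfrak N})=\Omega_{\mathfrak N}.\tag{8}$$

### 4.2 A density lemma

We use strong approximation in the following form [V, Main Theorem 28.5.3]. *If a quaternion algebra $B$ over $\mathbb Q$ is split at some prime dividing $\ell$, then its norm-one group $B^1$ is dense in the restricted product $\prod'_{q\nmid\ell}B_q^1$ over the primes not dividing $\ell$.*

**Lemma 3.** *The elements $\ell^{-n}\phi$, with $n\ge1$ and $\phi\in\operatorname{Hom}_{\ell^{2n}}(e,e')$, are dense in $S_1(e,e')$.*

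*Proof.* Let $B=\operatorname{End}(e)\otimes\mathbb Q$. It is split at every prime dividing $\ell$. By Hasse–Minkowski, some $\psi\in\operatorname{Hom}(e,e')\otimes\mathbb Q$ has degree $1$.

Given a nonempty open set $O\subset S_1(e,e')$, put $O_p=\psi^{-1}O\subset B_p^1$. For $q\nmid p\ell$, put
$$O_q=\{b\in B_q^1:\psi b\in\operatorname{Hom}(e,e')\otimes\mathbb Z_q\}.$$
All these sets are open and nonempty. For almost all $q$, the set $O_q$ contains the norm-one group of $\operatorname{End}(e)\otimes\mathbb Z_q$. By strong approximation, some $b\in B^1$ lies in every $O_q$. Then $\psi b$ lies in $O\cap\operatorname{Hom}(e,e')[1/\ell]$ and has degree $1$. ∎

### 4.3 A finite Markov chain

Define a Markov chain $(g_n)$ on $X$ as follows. From $g\in G(e_0,e)$, move to $\phi g$ with probability $w_{e'}/\sigma(\ell)$, for each $e'$ and each $\phi\in\operatorname{Hom}_\ell(e,e')$.

A subgroup of $e$ of order $\ell$ with quotient $e'$ is the kernel of exactly $1/w_{e'}$ such isogenies. So by (7), $\pi(g_n)$ is the Hecke random walk: each step divides by a uniformly chosen subgroup of order $\ell$. In particular,
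$$P^nf(\pi(g_0))=\mathbb E\,f(\pi(g_n)).\tag{9}$$

For $k\ge3$, consider the open subgroup
$$U=A\cdot\big(1+p^k\operatorname{End}(e_0)\otimes\mathbb Z_p\big)\subset G(e_0,e_0).$$
The elements of $1+p^k\mathbb Z_p$ are squares, so $\deg U=\mathrm{Nr}_E$. The chain moves by left multiplication, so it descends to the **finite** set $V=X/U$. One step takes $V_{\mathfrak N}=X_{\mathfrak N}/U$ into $V_{\ell\mathfrak N}$. Two steps preserve $V_{\mathfrak N}$.

**Lemma 4.** *The chain on $V$ is reversible. The two-step chain on $V_{\mathfrak N}$ is irreducible and aperiodic. Its stationary law is the image of $m_u$, for any $u\in\mathfrak N$.*

*Proof.* Let $v$ and $v'$ be states lying over $e$ and $e'$. Then
$$w_e\Pr(v\to v')=\frac{w_ew_{e'}}{\sigma(\ell)}\,\#\{\phi\in\operatorname{Hom}_\ell(e,e'):\phi v=v'\}.$$
Passing to dual isogenies shows that this is symmetric in $v$ and $v'$, because $\hat\phi\phi=\ell$ is a scalar in $U$. So the chain is reversible for the weights $w_e$. In particular, each state returns to itself in two steps with positive probability. This gives aperiodicity.

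Since $\deg U=\mathrm{Nr}_E$, every state of $V_{\mathfrak N}$ has a representative of degree $u$. Let $g\in S_u(e_0,e)$ and $g'\in S_u(e_0,e')$. The set $g'Ug^{-1}\cap S_1(e,e')$ is nonempty and open in $S_1(e,e')$. By Lemma 3, there is an isogeny $\phi$ of degree $\ell^{2n}$ with $\phi gU=g'U$. The kernel of $\phi$ has a filtration whose quotients have order $\ell$. So $\phi$ is a composite of $2n$ isogenies of degree $\ell$. This gives irreducibility.

The group $S_1(e,e)$ acts transitively on the states of $V_{\mathfrak N}$ over $e$. So $m_u^{e_0,e}$ projects to the uniform law on them. Their number does not depend on $e$, since any element of $S_1(e,e')$ gives a bijection. Thus the image of $m_u$ is proportional to the weights $w_e$, and is stationary. ∎

Now let $f$ be continuous and let $\epsilon>0$. The function $f\circ\pi$ is uniformly continuous on $X$ and right $A$-invariant. So for large $k$ it is within $\epsilon$ of a function on $V$.

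Let $g_0\in X_{\mathrm{Nr}_E}$, so that $g_1\in X_{\ell\,\mathrm{Nr}_E}$. Apply Lemma 4 and the convergence theorem for irreducible aperiodic finite chains [N, Theorem 1.8.3]. The law of $g_{2n}U$ tends to the image of $m_1$, and the law of $g_{2n+1}U$ tends to the image of $m_\ell$. The convergence is uniform in $g_0$, because $V$ is finite.

Since $\epsilon$ is arbitrary, (8) and (9) give Theorem B(ii). ∎

## 5. The central limit theorem and random walks

In [HMR], the next two theorems are deduced from results of Derriennic–Lin and Benoist–Quint respectively. Finite Markov chains suffice for both.

**Theorem C.** *Let $E$ have supersingular reduction, and let $\ell\in\mathrm{Nr}_E$. Write $\Omega=\Omega_{\mathrm{Nr}_E}$ and $\mu=\mu^E_{\mathrm{Nr}_E}$. Let $f$ be real and locally constant on $\Omega$, with $\int f\,d\mu=0$. Then*
$$\sigma_f^2=\int f^2\,d\mu+2\sum_{i\ge1}\int f\cdot P^if\,d\mu$$
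*converges, and it is positive unless $f=0$ on $\Omega$. For the Hecke random walk $(E_i)$ and every interval $J$,*
$$\Pr\Big(n^{-1/2}\sum_{i<n}f(E_i)\in J\Big)\to\mathcal N_{0,\sigma_f^2}(J)$$
*uniformly in $E_0\in\Omega$. Here $\mathcal N_{0,\sigma_f^2}$ is the centred normal law of variance $\sigma_f^2$, and $\mathcal N_{0,0}=\delta_0$.*

*Proof.* For large $k$, the function $f\circ\pi$ descends to $V_{\mathrm{Nr}_E}$. The one-step chain preserves this finite set. By Lemma 4 it is reversible, irreducible and aperiodic there.

So the function has an orthonormal expansion in eigenvectors, with coefficients $a_i$ and eigenvalues $\lambda_i\in(-1,1)$. Then
$$\sigma_f^2=\sum_ia_i^2\,\frac{1+\lambda_i}{1-\lambda_i}.$$
This vanishes only if $f=0$ on $\Omega$, and in that case the limit is trivial. Otherwise, apply the central limit theorem for finite irreducible chains [MT, Chapter 17] to each of the finitely many initial states. ∎

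For the last theorem, keep $E=\Pi_{e_0}(x)$ and write $e=e_0$. Let $L$ be the closure of $\{\ell^n:n\ge1\}$ in $\mathbb Z_p^\times$. Put $H=\{g\in G(e,e):\deg g\in L\}$, a profinite group.

Let $\Phi:\widehat D_e\to\mathbb P^1(\mathbb C_p)$ be the Gross–Hopkins period map. We use only that it is continuous and $G(e,e)$-equivariant. Let $\nu_x$ be the image of $\frac12(m_1^{e,e}+m_\ell^{e,e})$ under $g\mapsto\Phi(gx)$.

**Theorem D.** *(i) The measure $\nu_x$ is $H$-invariant and depends only on the orbit $H\Phi(x)$. Its support is*
$$H\Phi(x)=\Phi\big(\Pi_e^{-1}(\Omega_{\mathrm{Nr}_E}\cup\Omega_{\ell\,\mathrm{Nr}_E})\big).$$

*(ii) Let $\eta$ be a probability measure on $H$ whose support generates a dense subsemigroup. Then $\nu_x$ is extremal among the $\eta$-stationary measures. For every $z\in H\Phi(x)$ and $\eta^{\otimes\mathbb N}$-almost every sequence $(b_i)$, we have weak convergence*
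$$\frac1n\sum_{i=1}^n\eta^{*i}*\delta_z\to\nu_x,\qquad\frac1n\sum_{i=1}^n\delta_{b_i\cdots b_1z}\to\nu_x.$$

*Proof.* (i) Write $S_u=S_u(e,e)$. Since $L=L^2\cup\ell L^2$, we have $H=LS_1\cup LS_\ell$. So the images of $S_1$ and $S_\ell$ in $H/L$ are a subgroup and one of its cosets, and together they cover $H/L$. Hence $\frac12(m_1^{e,e}+m_\ell^{e,e})$ projects to the Haar measure of $H/L$.

As $L$ fixes $x$, the measure $\nu_x$ is the image of the Haar measure of $H$ under $g\mapsto gz$, for any $z\in H\Phi(x)$. This proves everything except the displayed equality. By (8), the preimage under $\Pi_e$ in that equality is $\operatorname{Aut}(e)(S_1\cup S_\ell)x=Hx$, which proves it.

(ii) This is the profinite case of the classical Kawada–Itô argument. Let $H'$ be an open normal subgroup of $H$. The walk $b_i\cdots b_1$ on $H/H'$ is an irreducible finite chain with uniform stationary law. By the ergodic theorem [N, Theorem 1.10.2], its empirical measures tend to that law almost surely.

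There are countably many such $H'$. So the empirical measures on $H$ tend to Haar measure almost surely. Pushing forward by $g\mapsto gz$ gives the second limit, and taking expectations gives the first.

Integrating the first limit in $z$ shows that $\nu_x$ is the only stationary probability measure on $H\Phi(x)$. It is therefore extremal. ∎

## References

[CHH] M. Cowling, U. Haagerup, R. Howe, *Almost $L^2$ matrix coefficients*, J. Reine Angew. Math. 387 (1988).

[CO] L. Clozel, J.-P. Otal, *Unique ergodicité des correspondances modulaires*, Monogr. Enseign. Math. 38 (2001).

[CU] L. Clozel, E. Ullmo, *Équidistribution des points de Hecke*, in Contributions to Automorphic Forms, Geometry, and Number Theory, Johns Hopkins Univ. Press, 2004.

[FC] G. Faltings, C.-L. Chai, *Degeneration of Abelian Varieties*, Springer, 1990.

[GH] B. Gross, M. Hopkins, *Equivariant vector bundles on the Lubin–Tate moduli space*, Contemp. Math. 158 (1994).

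[GK] E. Goren, P. Kassaei, *$p$-adic dynamics of Hecke operators on modular curves*, arXiv:1711.00269.

[HMR] S. Herrero, R. Menares, J. Rivera-Letelier, *Statistical properties of Hecke correspondences*, arXiv:2607.21505.

[HMR1] S. Herrero, R. Menares, J. Rivera-Letelier, *$p$-adic distribution of CM points and Hecke orbits. I: Convergence towards the Gauss point*, Algebra Number Theory 14 (2020); arXiv:2002.03232.

[HMR2] S. Herrero, R. Menares, J. Rivera-Letelier, *$p$-adic distribution of CM points and Hecke orbits. II: Linnik equidistribution on the supersingular locus*, arXiv:2102.04865.

[I] H. Iwaniec, *Spectral Methods of Automorphic Forms*, 2nd ed., AMS, 2002.

[K] N. Katz, *Serre–Tate local moduli*, in Lecture Notes in Math. 868, Springer, 1981.

[KM] N. Katz, B. Mazur, *Arithmetic Moduli of Elliptic Curves*, Princeton Univ. Press, 1985.

[KS] H. Kim, P. Sarnak, Appendix 2 to H. Kim, *Functoriality for the exterior square of $GL_4$ and the symmetric fourth of $GL_2$*, J. Amer. Math. Soc. 16 (2003).

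[LM] A. Lei, K. Müller, *On towers of isogeny graphs with full level structure*, arXiv:2309.00524.

[MT] S. Meyn, R. Tweedie, *Markov Chains and Stochastic Stability*, Springer, 1993.

[N] J. Norris, *Markov Chains*, Cambridge Univ. Press, 1997.

[PW] A. Page, B. Wesolowski, *The supersingular Endomorphism Ring and One Endomorphism problems are equivalent*, arXiv:2309.10432.

[T] D. Townsend, *$p$-adic equidistribution of special loci in a product of modular curves*, arXiv:2608.23052.

[V] J. Voight, *Quaternion Algebras*, Springer, 2021.

[Z] D. Zagier, *Eisenstein series and the Riemann zeta function*, in Automorphic Forms, Representation Theory and Arithmetic (Bombay, 1979), Springer, 1981.
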